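# Optimal trade-offs between circuit size and sampling overhead in the linear combination of unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybrid linear combination of unitaries (LCU) method of Wada *et al.* has sampling overhead $R/\mathcal P^2$, where $\mathcal P$ is the success probability and the reduction factor $R$ depends on how the terms are grouped. We determine the best overhead that any protocol can achieve. For circuits that use $D$ terms and one input copy, the optimal reduction factor is $\mathcal P+\tau_D^2/D$, where $\tau_D$ is the weight outside the $D$ largest coefficients. This holds for every coefficient profile without a dominant term, up to constant factors in the overhead and in $D$. The lower bound allows adaptive protocols with unlimited ancillas. We then allow $t$ state preparations per circuit. When terms are obtained by sampling, the worst-case number of circuits for accuracy $\varepsilon$ is

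$$\Theta\!\left(1+\frac{(\mathcal P+1/D)(1/t^2+1/D)}{\mathcal P^2\varepsilon^2}\right),$$

and a constant number of ancillas suffices. This formula connects virtual LCU, coherent LCU and amplitude amplification, a connection that Wada *et al.* left open.

## I. Introduction

Many quantum algorithms apply an operator $K=\sum_{i=1}^m p_iU_i$ to a state and measure an observable on the normalized output. Their cost is governed by the success probability $\mathcal P$. The virtual LCU method [3,4] uses two terms per circuit and $O(\mathcal P^{-2})$ state preparations. The coherent method [2] uses all $m$ terms and $O(\mathcal P^{-1})$ preparations. Amplitude amplification [5] lowers this to $O(\mathcal P^{-1/2})$ with still longer circuits.

Wada *et al.* [1] interpolated between the first two methods by partitioning the terms into groups. They proved an overhead $O(R/\mathcal P^2)$ with $\mathcal P\le R\le1$, and showed that merging groups never increases $R$. Their theorems do not determine how small the overhead can be for a given circuit size, or whether other circuits do better. They also posed the connection to amplitude amplification as an open problem.

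Several recent works are closely related. Ae *et al.* [6] block-encode a random batch of terms. Bierman *et al.* [7] keep the largest terms and sample the tail; see also Ref. [8]. These papers bound the error introduced by sampling. Wang *et al.* [9] give a randomized singular value transformation with optimal quadratic dependence on the degree. Zlokapa *et al.* [10] prove that a split into large terms and a sampled tail is optimal for Hamiltonian simulation. Those lower bounds concern the size of a circuit that implements a transformation. In our problem, circuits with two terms already suffice, and the question is how many are needed. Finally, depth-limited amplitude estimation is well understood when an exact block encoding is available [11–13]. That is the limit $D\to\infty$ of our problem.

We prove two results.

- Theorem 1 identifies the optimal reduction factor for each coefficient profile. Its upper bound is a short combination of Refs. [1,7]. The new part is the matching lower bound against all protocols.
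- Theorem 2 includes amplitude amplification. It gives an algorithm and a matching lower bound, with no logarithmic factors and no dependence on $m$.

The lower bounds are worst-case statements about black-box unitaries in large dimension. Theorem 2 is tight for all parameters when terms are sampled. When terms can be chosen freely, we prove it tight for $D\ge\min\{t^2,1/\mathcal P\}$.

## II. Problem setup and linear combination of unitaries

Let $K=\sum_{i=1}^mp_iU_i$, where the $U_i$ are unitary and $p_1\ge p_2\ge\cdots\ge0$ is a known probability distribution. For a state $\rho$ and a known observable $O$ with $\|O\|\le1$, define

$$\mathcal P=\operatorname{tr}[K\rho K^\dagger],\qquad \langle O\rangle_K=\frac{\operatorname{tr}[OK\rho K^\dagger]}{\mathcal P},\qquad \tau_n=\sum_{i>n}p_i. \tag{1}$$

The task is to estimate $\langle O\rangle_K$ within $\varepsilon$ with probability at least $2/3$, given the promise $\mathcal P\ge\mathcal P_0$. Taking a median lowers the failure probability to $\delta$ at a multiplicative cost $O(\log(1/\delta))$. We assume $\varepsilon\le1/10$ and $\mathcal P_0\le1/4$ throughout. All implicit constants are universal.

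### A. The hybrid circuit

Let $K_1,K_2$ be convex combinations of unitaries. The circuit of Ref. [1] uses a control qubit in $|+\rangle$ to select between their coherent LCU circuits. It then measures $X$ on the control, the LCU index register, and $O$. The output $g$ is the product of the $X$ and $O$ outcomes if the index register reads zero, and is $0$ otherwise. Thus

$$\mathbb E g=\operatorname{Re}\operatorname{tr}[OK_1\rho K_2^\dagger],\qquad \mathbb Eg^2\le\tfrac12\sum_{j=1,2}\operatorname{tr}[K_j\rho K_j^\dagger]. \tag{2}$$

Suppose that $K_1,K_2$ are independent copies of a random operator $\hat K$ with mean $K$. Then $g$ has mean $\operatorname{tr}[OK\rho K^\dagger]$, and its second moment is at most the reduction factor

$$R=\mathbb E\operatorname{tr}[\hat K\rho\hat K^\dagger]. \tag{3}$$

By Chebyshev's inequality, $O(R/(\mathcal P\varepsilon)^2)$ runs estimate the numerator and denominator of $\langle O\rangle_K$ within $\varepsilon\mathcal P/4$. This gives the ratio within $\varepsilon$.

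In Ref. [1], $\hat K$ is a random group from a fixed partition. If every group has weight at most $1/2$, this gives no worst-case gain. Indeed, let $U_i$ be a phase that depends only on the group of $i$. Then $R=1$, while $\mathcal P$ can take any value in $[0,1]$.

### B. General protocols

Let $V$ be a unitary such that $V|0\rangle$ purifies $\rho$. A **$(D,t)$-circuit** makes at most $D$ calls to controlled-$U_i^{\pm1}$, each with a classical index $i$, and at most $t$ calls to controlled-$V^{\pm1}$. Ancillas, other gates and mid-circuit measurements are free.

A **protocol** runs such circuits adaptively and passes only classical data between them. We consider two ways of obtaining indices.

- **Chosen indices.** Each index may depend on all earlier outcomes, including outcomes within the same circuit.
- **Sampled indices.** Each circuit receives $D$ fresh independent samples from $p$ and may call only those terms.

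Let $N_p(D,t)$ and $N_p^{\rm s}(D,t)$ be the least numbers of circuits that solve the task in these two models, in the worst case over the dimension, $U_i$, $V$ and $O$. Clearly $N_p\le N_p^{\rm s}$.

## III. Main results

### A. The optimal reduction factor

**Theorem 1.** *Let $D\ge1$ and $R_D=\mathcal P_0+\tau_D^2/D$.*

*(a) For every $p$,*

$$N_p(3D,1)=O\!\left(\frac{R_D}{\mathcal P_0^2\varepsilon^2}\right).$$

*(b) For every $p$ with $p_1\le1/3$ and every $t\ge1$,*

$$N_p(D,t)=\Omega\!\left(\frac{R_D}{t^2\mathcal P_0^2\varepsilon^2}\right).$$

*Part (b) holds even if each circuit may call its $D$ distinct terms any dimension-independent number of times. If each circuit receives $t$ copies of $\rho$ instead of access to $V$, then $t^2$ can be replaced by $t$.*

Some condition on $p_1$ is needed, because $p_1>1/2$ forces $\mathcal P\ge(2p_1-1)^2$.

*Proof of (a).* Use the random operator of Ref. [7],

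$$\hat K=\sum_{i\le n}p_iU_i+\frac{\tau_n}{l}\sum_{j=1}^lU_{i_j},$$

where the indices $i_j>n$ are independent with probabilities $p_i/\tau_n$. Its mean is $K$, and independence gives

$$R=\mathcal P+\mathbb E\operatorname{tr}[(\hat K-K)\rho(\hat K-K)^\dagger]\le\mathcal P+\frac{\tau_n^2}{l}. \tag{4}$$

The two branches of the hybrid circuit share the first $n$ terms, so the circuit makes $n+2l$ calls. Take $n=l=D$ and note that $(\mathcal P+\tau_D^2/D)/\mathcal P^2$ decreases with $\mathcal P$. ∎

*Sketch of the proof of (b).* We choose the $U_i$ to be reflections whose weighted average has a null vector $\varphi$. The input is $\varphi$ plus a signal of squared norm about $\mathcal P_0$. Any $D$ terms leave untouched a component of $\varphi$ of squared norm $\Omega(\tau_D^2/D)$.

In a random basis, a circuit cannot tell this component from the signal. It must therefore detect a change of order $\varepsilon\mathcal P_0$ against a background of order $R_D$. Classical records of earlier circuits do not remove the background. Appendices A and B give the full proof. ∎

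With one input copy per circuit, the coherent scaling $1/\mathcal P_0$ thus requires $\tau_D^2/D=O(\mathcal P_0)$. This condition is also sufficient, up to a factor of three in circuit size. In particular, $O(1/\mathcal P_0)$ terms per circuit always suffice.

### B. Connection to amplitude amplification

**Theorem 2.** *For $D\ge2$ and $t\ge1$, let*

$$F(D,t)=1+\frac{1}{\mathcal P_0^2\varepsilon^2}\left(\mathcal P_0+\frac1D\right)\left(\frac1{t^2}+\frac1D\right). \tag{5}$$

*(a) For every $p$, $N_p^{\rm s}(D,t)=O(F)$. Besides the register of $V$, the protocol uses two ancillas if $O^2=\mathbf 1$, and three otherwise.*

*(b) For uniform $p$ on a sufficiently large even number of terms, $N_p^{\rm s}(D,t)=\Omega(F)$. If $D\ge\min\{t^2,1/\mathcal P_0\}$, then also $N_p(D,t)=\Omega(F)$.*

The lower bound allows unlimited ancillas, so additional ancillas do not improve this trade-off. Unlike the hybrid circuit, our algorithm uses the inverses $U_i^\dagger$ and applies $O$ coherently.

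To describe it, assume $O^2=\mathbf 1$. Otherwise, add a qubit in $|0\rangle$ and use $Z\otimes O+X\otimes\sqrt{\mathbf 1-O^2}$. Put

$$\Pi_\pm=\frac{\mathbf 1\pm O}2,\qquad \mathcal P_\pm=\operatorname{tr}[\Pi_\pm K\rho K^\dagger].$$

Then $\langle O\rangle_K=(\mathcal P_+-\mathcal P_-)/(\mathcal P_++\mathcal P_-)$. Fix a sign and define $\phi\in[0,0.51]$ by

$$\cos\phi=1-\mathcal P_\pm/8. \tag{6}$$

**Lemma 1.** *For all integers $k,s\ge1$, there is a sampled-index $(16ks,\,2k-1)$-circuit with two ancillas whose output $Y$ satisfies*

$$\mathbb EY=\cos k\phi,\qquad |Y|\le e^{k/s}.$$

*Sketch of the proof of Theorem 2.* Lemma 1 comes from a random compilation of $k$ Grover iterations. The compilation has unbounded length, but the target $\cos k\phi$ is a low-degree polynomial in $K$ and $K^\dagger$. We use this fact to cap the length without introducing bias.

Take $k=\Theta(\min\{t,\sqrt D\})$ and $s=\Theta(D/k)$. For $k\phi\le1$, the variance of $Y$ is $O(k^2(\mathcal P+1/D))$, and its mean has slope of magnitude $\Theta(k^2)$ in $\mathcal P_\pm$. This gives Eq. (5). Appendix C treats all $\phi$. The lower bound combines Theorem 1(b) with a second hard instance, given in Appendix D. ∎

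Table I lists four points of the trade-off. Each has $D\ge t^2$, so each is optimal for its circuit size even with chosen indices.

| $D$ | $t$ | Circuits $N$ | Preparations $Nt$ | Term calls $ND$ |
|---|---|---|---|---|
| $2$ | $1$ | $\mathcal P_0^{-2}$ | $\mathcal P_0^{-2}$ | $\mathcal P_0^{-2}$ |
| $\mathcal P_0^{-1}$ | $1$ | $\mathcal P_0^{-1}$ | $\mathcal P_0^{-1}$ | $\mathcal P_0^{-2}$ |
| $\mathcal P_0^{-2/3}$ | $\mathcal P_0^{-1/3}$ | $\mathcal P_0^{-2/3}$ | $\mathcal P_0^{-1}$ | $\mathcal P_0^{-4/3}$ |
| $\mathcal P_0^{-1}$ | $\mathcal P_0^{-1/2}$ | $1$ | $\mathcal P_0^{-1/2}$ | $\mathcal P_0^{-1}$ |

*Table I. Worst-case costs at fixed $\varepsilon$, up to constants.*

## IV. Application

Equation (4) already improves two examples of Ref. [1]. In both, we count each controlled time evolution as one term.

### A. Linear combination of Hamiltonian simulation

For non-Hermitian dynamics [20] with $\mathcal P\approx10^{-2}$, Ref. [1] uses about $2^{21}$ coherent terms to ensure $R\lesssim\mathcal P+10^{-2}$. Equation (4) with $n=0$ and $l=100$ gives the same guarantee with 200 controlled evolutions and a seven-qubit index register. This compares numbers of terms. A structured SELECT circuit can cost less than its number of terms suggests.

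### B. Quantum linear system solver

For the Fourier decomposition of Ref. [21] with condition number $\kappa$, the hybrid scheme of Ref. [1] has $R=O(\log^{-1/2}(\kappa/\varepsilon))$ with $\tilde O(\log\kappa)$ ancillas. The coherent value is $\mathcal P=O(\log^{-1}(\kappa/\varepsilon))$.

Taking $n=0$ and $l=\lceil\log(\kappa/\varepsilon)\rceil$ gives $R=O(\log^{-1}(\kappa/\varepsilon))$ with only $O(\log\log(\kappa/\varepsilon))$ ancillas. The price is a factor $O(l)$ in evolution time per circuit.

## V. Conclusion and discussion

The hybrid circuit, supplied with independent random batches, is optimal up to constants among all protocols that use one input copy per circuit. With coherent access to state preparation, Eq. (5) extends the trade-off to the scaling of amplitude amplification.

Two questions remain open. We do not know whether chosen indices can beat Eq. (5) when $D<\min\{t^2,1/\mathcal P_0\}$. We also do not know the optimal cost for each individual coefficient profile when $t$ is large. Our lower bounds do not exclude savings from known algebraic relations among the $U_i$.

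## Appendix A: Tools for the lower bounds

### 1. Hellinger distance

Write $\mathsf H^2(\mu,\nu)=1-\sum_x\sqrt{\mu(x)\nu(x)}$. This quantity is jointly convex and does not increase under processing. The total variation distance is at most $\sqrt{2\mathsf H^2}$. Applying the same measurement to pure states $\chi_0,\chi_1$ gives

$$\mathsf H^2\le1-|\langle\chi_0|\chi_1\rangle|\le\tfrac12\|\chi_0-\chi_1\|^2. \tag{A1}$$

Suppose that, for every history, the next outcome of an $N$-round test has $\mathsf H^2\le\eta$ between two hypotheses. By induction, the transcripts have $\mathsf H^2\le1-(1-\eta)^N\le N\eta$. If the acceptance probabilities differ by at least $0.3$, then

$$N\ge0.045/\eta. \tag{A2}$$

### 2. Resampling a hidden basis

Let $\mathcal K=\operatorname{span}\{|0\rangle,|1\rangle\}$, and write $\mathsf R(u)=\mathbf 1-2|u\rangle\langle u|$. A *random embedding*

$$E:\mathcal K\oplus\mathbb C^r\to\mathcal K\oplus\mathbb C^d$$

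is the identity on $\mathcal K$ and a Haar-random isometry on $\mathbb C^r$.

The next lemma adapts the partial-transpose argument for Haar states [14–16]. Its first step uses the simulation of reflections from copies, as in Ref. [22].

**Lemma 2.** *Fix integers $N,Q$ and finitely many unit vectors $u_j\in\mathcal K\oplus\mathbb C^r$. Consider a protocol with $N$ circuits, each making at most $Q$ controlled calls to the reflections $\mathsf R(Eu_j)$. Drawing an independent $E$ for each circuit, instead of one common $E$, changes the acceptance probability by $o(1)$ as $d\to\infty$, uniformly over protocols.*

*Proof.* For a unit vector $x\perp u$, the projection of $x\otimes u^{\otimes\nu}$ onto the symmetric subspace has norm $(\nu+1)^{-1/2}$. Hence $\mathbf 1-2\Pi_{\rm sym}$, applied with $\nu$ fresh copies of $u$, implements $\mathsf R(u)$ with operator-norm error at most $2/\sqrt{\nu+1}$. The same holds with a control. Replacing every call changes the acceptance probability by at most $2NQ/\sqrt{\nu+1}$.

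Each circuit now measures the state

$$\sigma(E)=\bigotimes_j|Eu_j\rangle\langle Eu_j|^{\otimes Q\nu}.$$

Let $M$ be the acceptance operator on the inputs of all $N$ circuits. Only classical data pass between circuits, so both $M$ and $\mathbf 1-M$ are sums of tensor products of positive operators. The partial transpose on any circuit $c$ therefore satisfies $0\le M^{T_c}\le\mathbf 1$.

Next, replace each Haar isometry by a $d\times r$ matrix $\Xi$ of independent centered complex Gaussians of variance $1/d$. The polar factor of $\Xi$ is Haar distributed, and $\Xi^\dagger\Xi\to\mathbf 1$ in every moment. For fixed $\nu$, the averaged inputs thus change by $o(1)$ in trace norm.

Expand each ket and bra into its $\mathcal K$ component and columns of $\Xi$, and apply Wick's formula. The number of terms and their coefficients do not depend on $d$. Each term consists of fixed vectors in $\mathcal K$ and contractions $d^{-1}\sum_x|x\rangle\langle x|$, each joining a ket position to a bra position. With independent embeddings, exactly those terms survive in which no contraction joins different circuits.

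Take any other term, and let $c$ be a circuit that it joins to another. Transpose circuit $c$. Up to separate permutations of ket and bra positions, the result is a tensor product of:

- vectors of norm at most one;
- operators $\mathbf 1_d/d$, of trace norm one;
- at least one factor $d^{-1}\sum_x|x\rangle|x\rangle$ or its adjoint, of trace norm $d^{-1/2}$.

Since $\|M^{T_c}\|\le1$, the term contributes $O(d^{-1/2})$ to the acceptance probability. Let $d\to\infty$ and then $\nu\to\infty$. ∎

## Appendix B: Proof of Theorem 1(b)

**Step 1: grouping the terms.** Let $G=12D$, and extend $p$ by zeros. For $b=1,\dots,G$, group $b$ contains the indices $b,b+G,b+2G,\dots$. Let $q_b$ be its weight.

Since $p$ is sorted, $q_1\ge\cdots\ge q_G$ and $q_1-p_1\le q_G\le1/G$. Hence $q_1\le5/12$.

Every index $i>D$ in groups $1,\dots,D$ has $p_i\le p_{i-D}$, and $i-D$ lies in a group $b>D$. Therefore

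$$\sum_{b>D}q_b\ge\frac{\tau_D}2,\qquad \sum_{b>D}q_b^2\ge\frac{\tau_D^2}{44D}, \tag{B1}$$

where the second bound is Cauchy–Schwarz over $11D$ groups.

**Step 2: the instance.** Let $e_0,e_1,\dots,e_G,f$ be an orthonormal basis of $\mathbb C^r$, with $r=G+2$. For $i$ in group $b$, set

$$U_i=\mathsf R(u_b),\qquad u_b=\frac{\sqrt{1-2q_b}\,e_0+e_b}{\sqrt{2-2q_b}}.$$

Define

$$\Phi=e_0+\sum_{b=1}^G\frac{q_b}{\sqrt{1-2q_b}}\,e_b.$$

Direct calculation gives $2\langle u_b|\Phi\rangle u_b=e_0+e_b/\sqrt{1-2q_b}$. Averaging with weights $q_b$ shows that $K\Phi=0$.

Write $\varphi=\Phi/\|\Phi\|=\sum_{b=0}^Gx_be_b$, so that $x_1\ge\cdots\ge x_G\ge0$. Since $\|\Phi\|^2\le1+6q_1\le7/2$, Eq. (B1) gives

$$v:=\sum_{b>D}x_b^2\ge\frac{\tau_D^2}{154D}. \tag{B2}$$

Under hypothesis $y\in\{0,1\}$, the input is

$$\psi_y=a|1\rangle+\beta_yf+c_y\varphi,$$

with positive coefficients given by

$$a^2=\frac{\mathcal P_0}2,\qquad \beta_y^2=\frac{\mathcal P_0}{2}(1+6\varepsilon y),\qquad c_y^2=1-a^2-\beta_y^2\ge\frac23.$$

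Let $V_y=\mathsf R\big((|0\rangle-\psi_y)/\sqrt2\big)$, so that $V_y|0\rangle=\psi_y$. Let $O=\mathsf R(|1\rangle)$.

We have $K\psi_y=a|1\rangle+\beta_yf$, and hence

$$\mathcal P=\mathcal P_0(1+3\varepsilon y),\qquad \langle O\rangle_K=\frac{3\varepsilon y}{1+3\varepsilon y}. \tag{B3}$$

The two expectation values differ by more than $2\varepsilon$.

Now apply a random embedding $E$ to all vectors. This preserves $O$ and Eq. (B3). A successful protocol yields a test for $y$ whose acceptance probabilities differ by at least $1/3$. For large $d$, Lemma 2 lets us resample $E$ in every circuit while keeping a difference of at least $0.3$. It remains to bound $\mathsf H^2$ for one circuit with a fresh embedding.

**Step 3: simulating an adaptive circuit.** Put

$$\xi=\sum_{b=1}^Dx_be_b,\qquad \psi_y'=a|1\rangle+\zeta_yf+c_y(x_0e_0+\xi),\qquad \zeta_y=\sqrt{\beta_y^2+c_y^2v}.$$

Define $V_y'$ from $\psi_y'$ as before. We simulate the circuit using $V'_y$ in place of $V_y$.

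Suppose the circuit calls its $j$th distinct group $b_j$, where $j\le D$. The simulator chooses a unit vector $e_j'\in\operatorname{span}\{e_1,\dots,e_{D+1}\}$ such that

$$e_j'\perp e_1',\dots,e_{j-1}',\qquad \langle e_j'|\xi\rangle=x_{b_j}.$$

Such a vector exists. The available orthogonal complement has dimension at least two, and the component of $\xi$ in it has squared norm

$$\sum_{b=1}^Dx_b^2-\sum_{l<j}x_{b_l}^2\ge x_{b_j}^2.$$

All calls to group $b_j$ are answered with $e_j'$ in place of $e_{b_j}$. This rule does not depend on $y$.

Fix a complete record of the circuit, including its index choices. The lists

$$(\psi_y,e_0,e_{b_1},e_{b_2},\dots)\quad\text{and}\quad(\psi_y',e_0,e_1',e_2',\dots)$$

have the same Gram matrix and the same $\mathcal K$ components. They are therefore related by a unitary on $\mathbb C^r$. The probability of the record depends only on the embedded list, and Haar invariance absorbs this unitary. So the simulation reproduces the averaged outcome distribution exactly.

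**Step 4: the information in one circuit.** We have

$$0\le\zeta_1^2-\zeta_0^2\le3\varepsilon\mathcal P_0,\qquad \zeta_0^2\ge\frac{\mathcal P_0+v}2,\qquad c_0^2-c_1^2=3\varepsilon\mathcal P_0.$$

Using $c_y^2\ge2/3$ and $\mathcal P_0+v\le5/4$, we get

$$\|\psi_0'-\psi_1'\|^2\le(\zeta_1-\zeta_0)^2+(c_0-c_1)^2\le\frac{9\varepsilon^2\mathcal P_0^2}{\mathcal P_0+v}. \tag{B4}$$

Also, $\|V_0'-V_1'\|\le\sqrt2\,\|\psi_0'-\psi_1'\|$.

For fixed $E$, purify the simulated circuit and replace its $t$ calls to $V_0'$ one at a time [23]. The final states differ by at most $t\|V_0'-V_1'\|$. Equation (A1) and convexity give

$$\mathsf H^2\le\frac{9t^2\varepsilon^2\mathcal P_0^2}{\mathcal P_0+v}.$$

Equations (A2) and (B2) now prove the bound. Apart from Lemma 2, the argument used only the number of distinct terms called.

If the circuit receives $t$ copies instead, then

$$\mathsf H^2\le1-\langle\psi_0'|\psi_1'\rangle^t\le\tfrac t2\|\psi_0'-\psi_1'\|^2,$$

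which replaces $t^2$ by $t$. ∎

## Appendix C: Proof of Theorem 2(a)

### 1. Proof of Lemma 1

**The ideal circuit.** Add a flag qubit. For an operator $W$, define

$$h(W)=|1\rangle\langle0|\otimes W+|0\rangle\langle1|\otimes W^\dagger.$$

Put $H=h(K)$ and

$$B=e^{\mathrm i\arcsin(H/4)}=\sqrt{\mathbf 1-H^2/16}+\mathrm iH/4.$$

Let $\Psi=|0\rangle\otimes V|0\rangle$ and $\Pi=|1\rangle\langle1|\otimes\Pi_\pm$. Then $\|\Pi B\Psi\|^2=\mathcal P_\pm/16$. The Grover operator

$$\mathcal G=(2|\Psi\rangle\langle\Psi|-\mathbf 1)\,B^\dagger(\mathbf 1-2\Pi)B$$

rotates a plane containing $\Psi$ by the angle $\phi$. Hence

$$\langle\Psi|\mathcal G^k|\Psi\rangle=\cos k\phi=T_k(1-\mathcal P_\pm/8), \tag{C1}$$

where $T_k$ is the Chebyshev polynomial.

**Random compilation.** Let $\lambda=\arcsin(1/4)<0.26$. Expand

$$\arcsin(z/4)=\lambda\sum_{j\text{ odd}}w_jz^j.$$

The $w_j$ form a probability distribution, and $\sum_jw_j2^j=\pi/(6\lambda)<3$.

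Draw $j$ from $w$, draw $j$ independent indices from $p$, and form the alternating word $W=U_{i_1}U_{i_2}^\dagger\cdots U_{i_j}$. Then $h(W)$ is a Hermitian unitary, and

$$A:=\mathbb E\,h(W)=\sum_jw_jH^j,\qquad B=e^{\mathrm i\lambda A}.$$

We use a variant of the random Taylor expansion of Ref. [17]. With $x=\lambda/s$, $\theta=\arctan x$ and independent words,

$$e^{\mathrm ixA}=\sqrt{1+x^2}\;\mathbb E\,e^{\mathrm i\theta h(W)}+\sum_{r\ge2}\frac{x^r}{r!}\,\mathbb E\big[\mathrm i^rh(W_1)\cdots h(W_r)\big]. \tag{C2}$$

This is $\gamma$ times the mean of a random unitary, where

$$1\le\gamma=\sqrt{1+x^2}+e^x-1-x\le1+2x^2.$$

If that unitary uses $\ell$ sampled indices, then

$$\mathbb E\,2^\ell\le3\sqrt{1+x^2}+e^{3x}-1-3x<4. \tag{C3}$$

Replace each $B$ in Eq. (C1) by $s$ independent steps of this kind, and each $B^\dagger$ by $s$ independent adjoint steps. There are $n=2ks$ steps in total.

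Call the list of Taylor orders and word lengths the *shape* $\omega$, and let $\ell(\omega)$ be its total number of indices. Equation (C3) and Markov's inequality give

$$\Pr[\ell(\omega)>4n]\le4^n2^{-4n}=4^{-n}. \tag{C4}$$

**Removing long circuits without bias.** Fix a shape and average over its indices. Each step becomes either $\cos\theta\pm\mathrm i\sin\theta\,H^j$ or a phase times a power of $H$. Replace $H$ by $zH$ in these factors, and let $f_\omega(z)$ be the resulting matrix element in $\Psi$.

The averaged form of Eq. (C2) holds for every Hermitian contraction in place of $H$. Thus, for real $|z|\le1$,

$$T_k(1-z^2\mathcal P_\pm/8)=\gamma^n\,\mathbb E_\omega f_\omega(z). \tag{C5}$$

Each $f_\omega$ expands into monomials $z^j\langle\Psi|M|\Psi\rangle$ with $j\le\ell(\omega)$. Here $M$ is a product of the original reflections and exactly $j$ factors $H$. The total absolute weight of this expansion is at most

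$$(\cos\theta+\sin\theta)^n\le2^n.$$

This bound is uniform in $\omega$, so we may compare power-series coefficients in Eq. (C5).

Delete every monomial of degree greater than $4n$, and set $z=1$. The left side is unchanged because its degree is at most $2k$. On the right side, there are two cases.

- A shape with $\ell(\omega)\le4n$ is unchanged. We keep its original random unitary.
- For a longer shape, we implement each remaining monomial separately, replacing every $H$ by an independent $h(U_i)$.

We have now written $\cos k\phi$ exactly as a weighted sum of matrix elements of unitaries, each using at most $4n$ indices. By Eq. (C4), the total absolute weight is

$$\Gamma\le\gamma^n(1+4^{-n}2^n)\le\exp\!\left(\frac{4k\lambda^2}s+\frac1n\right)\le e^{k/s}.$$

Sample a unitary in proportion to its absolute weight, absorb the phase of the weight into it, and run a Hadamard test. Multiplying the outcome by $\Gamma$ gives $Y$.

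**Resources.** Let $C_W$ be $W$ controlled by the flag. Then

$$h(W)=C_WXC_W^\dagger,\qquad e^{\mathrm i\theta h(W)}=C_We^{\mathrm i\theta X}C_W^\dagger.$$

The Hadamard-test qubit needs to control only the middle gate. Each index costs two calls, giving at most $8n=16ks$ calls.

The leftmost reflection about $\Psi$ can be omitted. The other $k-1$ reflections and the initial preparation use $2k-1$ calls to $V^{\pm1}$. The only ancillas are the flag and the test qubit. ∎

### 2. Estimating the angle

We choose $k$ adaptively, as in iterative amplitude estimation [18], and allocate repetitions as in robust phase estimation [19].

**Lemma 3.** *Let $k_0\ge1$ be an integer, and let $I=[a,a+w]$ with $0\le a\le0.51$ and $w\le1/(10k_0)$. There is an integer $k\in[k_0,5k_0]$ with the following property. If $\phi,\phi'\in I$ and $|\cos k\phi-\cos k\phi'|\le\eta$, then*

$$|\phi'^2-\phi^2|\le\frac{4\eta(1+k\phi)}{k^2}. \tag{C6}$$

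*If also $\eta\le1$, then $|\phi'-\phi|\le2\sqrt\eta/k$.*

*Proof.* If $k_0a\le1$, take $k=k_0$. Then $kI\subset[0,\pi/2]$, where the derivative of $\cos k\phi$ with respect to $\phi^2$ has magnitude at least $k^2/\pi$. Hence

$$|\phi'-\phi|^2\le|\phi'^2-\phi^2|\le\pi\eta/k^2.$$

Otherwise, as $k$ runs from $k_0$ to $5k_0$, the value $ka$ advances by more than $\pi$ in steps of at most $0.51$. Some $ka$ is therefore within $0.26$ of an odd multiple of $\pi/2$. Since $kw\le1/2$, we have $|\sin|\ge1/2$ throughout $kI$. Thus $|\phi'-\phi|\le2\eta/k$. Multiplying by $\phi+\phi'\le2\phi+1/(2k)$ gives Eq. (C6). ∎

The first case of the proof also applies to $k=1$ and $I=[0,0.51]$. Given a sample mean of $Y$, we always take the point $\phi'\in I$ for which $\cos k\phi'$ is nearest to it. If $\phi\in I$, this projection does not increase the error in the cosine.

Suppose first that $D\ge400$ and $t\ge10$. Let $J\ge0$ be the largest integer with $400\cdot4^J\le D$ and $10\cdot2^J\le t$.

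**Coarse stages.** A constant number of runs with $k=s=1$ locates $\phi$ in an interval of width $1/10$, except with probability $1/100$.

At stage $j=0,\dots,J-1$, we hold an interval of width $2^{-j}/10$. Apply Lemma 3 with $k_0=2^j$, and Lemma 1 with $s=k$. Since $|Y|\le e$, Hoeffding's inequality shows that $O(J-j)$ runs give $\eta\le1/6400$, except with probability $2^{j-J}/100$. Then $|\phi'-\phi|\le2^{-j}/40$, so we can halve the interval. We keep its left endpoint in $[0,0.51]$. The total failure probability is at most $1/50$.

A run at stage $j$ uses at most a fraction $2^{j-J}$ of each of the budgets $D$ and $t$. Since $\sum_{j<J}(J-j)2^{j-J}\le2$, all these runs fit sequentially into $O(1)$ circuits, with a reset between runs.

**Final stage.** Apply Lemma 3 with $k_0=2^J$, and take $s=\lfloor D/(16k)\rfloor\ge k$. Then

$$\operatorname{Var}Y\le e^{2k/s}-\cos^2k\phi\le\frac{7k}s+\min\{1,k^2\phi^2\}.$$

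Average $N$ runs. By Chebyshev's inequality and Eq. (C6), with probability at least $0.9$,

$$|\phi'^2-\phi^2|^2=O\!\left(\frac{(1+k^2\phi^2)\operatorname{Var}Y}{k^4N}\right)=O\!\left(\frac{\phi^2+1/D}{k^2N}\right).$$

By Eq. (6), $\phi^2=O(\mathcal P)$, and $\mathcal P_\pm$ is a Lipschitz function of $\phi^2$. Hence

$$N=O\!\left(1+\frac{\mathcal P_0+1/D}{k^2\mathcal P_0^2\varepsilon^2}\right) \tag{C7}$$

runs estimate $\mathcal P_\pm$ within $\varepsilon\mathcal P/4$. The estimates for both signs succeed together with probability greater than $2/3$, and they then give $\langle O\rangle_K$ within $\varepsilon$. Since $k^2=\Theta(\min\{t^2,D\})$, Eq. (C7) is $O(F)$.

**Small budgets.** If $D<400$ or $t<10$, then $1/t^2+1/D=\Theta(1)$. For $D\ge16$, run only the final stage, with $k=1$ and $I=[0,0.51]$. For $2\le D<16$, the virtual LCU method already uses $O(F)$ circuits. ∎

## Appendix D: Proof of Theorem 2(b)

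For uniform $p$ with $m\ge2D$, we have $\tau_D\ge1/2$. Theorem 1(b) gives

$$N_p(D,t)=\Omega\!\left(\frac{\mathcal P_0+1/D}{t^2\mathcal P_0^2\varepsilon^2}\right).$$

At least one circuit is always needed, so this settles the case $D\ge t^2$. It remains to prove, for every $t$,

$$N_p=\Omega\!\left(\frac1{D\mathcal P_0\varepsilon^2}\right), \tag{D1}$$

$$N_p^{\rm s}=\Omega\!\left(\frac1{D^2\mathcal P_0^2\varepsilon^2}\right)\quad\text{when }D\mathcal P_0\le1. \tag{D2}$$

**The instance.** Let $\mu_y>0$ satisfy

$$\mu_y^2=\tfrac54\mathcal P_0(1+6\varepsilon y)\le\tfrac12.$$

Under hypothesis $y$, draw independent signs $s_1,\dots,s_m$ with mean $\mu_y$. For a Haar-random unit vector $e\in\mathbb C^d$, set

$$U_i=\Lambda_i\,\mathsf R\!\left(\frac{|0\rangle-s_ie}{\sqrt2}\right).$$

The known gate $\Lambda_i$ multiplies $|1\rangle$ by $\exp(\pm\mathrm i\arccos\mu_0)$, with the sign alternating in $i$. It acts trivially on the orthogonal complement.

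Take the known input $\psi=(|0\rangle+|1\rangle)/\sqrt2$, a known $V$, and $O=\mathsf R(|1\rangle)$. Then

$$K\psi=\frac{\mu_0|1\rangle+\bar s\,e}{\sqrt2},\qquad \bar s=\frac1m\sum_is_i.$$

As $m\to\infty$, $\mathcal P$ converges in probability to a value greater than $\mathcal P_0$, and $\langle O\rangle_K$ converges to the value in Eq. (B3). A successful protocol therefore gives a test for $y$ whose acceptance probabilities differ by at least $1/3-o(1)$.

**Proof of Eq. (D1).** Reveal $e$, and reveal the sign of every term called. The protocol sees at most $ND$ independent signs, however it chooses the indices. Each sign has

$$\mathsf H^2=O\big((\mu_1-\mu_0)^2\big)=O(\varepsilon^2\mathcal P_0).$$

Apply Eq. (A2) with $ND$ rounds.

**Proof of Eq. (D2).** We may assume $N\le F$. Take $m\gg(FD)^2$, so that all sampled indices are distinct with probability $1-o(1)$. Then take $d$ large and apply Lemma 2 for each fixed sign string.

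Every circuit now has its own independent $e$. Since $e$ and $-e$ have the same distribution, flipping all signs within one circuit does not change its outcome distribution. Up to $o(1)$ error, the transcript can thus be generated from $N$ independent strings of $D$ signs, each string multiplied by a uniformly random global sign.

Relative to the uniform distribution, one such string has density

$$L_y(s)=\frac12\prod_{i=1}^D(1+\mu_ys_i)+\frac12\prod_{i=1}^D(1-\mu_ys_i)=\sum_{|T|\text{ even}}\mu_y^{|T|}\prod_{i\in T}s_i.$$

Here $D\mu_y^2\le2$. The arithmetic–geometric mean inequality gives $L_0\ge(1-\mu_0^2)^{D/2}=\Omega(1)$.

Put $\Delta=\mu_1^2-\mu_0^2=O(\varepsilon\mathcal P_0)$. By Parseval's identity,

$$\mathbb E(L_1-L_0)^2=\sum_{j\ge1}\binom D{2j}(\mu_1^{2j}-\mu_0^{2j})^2\le D^2\Delta^2\sum_{j\ge1}\frac{j^2(D\mu_1^2)^{2j-2}}{(2j)!}=O(D^2\Delta^2).$$

Consequently,

$$\mathsf H^2\le\frac{\mathbb E(L_1-L_0)^2}{2\min L_0}=O(D^2\varepsilon^2\mathcal P_0^2).$$

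Equation (A2) proves Eq. (D2). ∎

## References

[1] K. Wada, H. Harada, Y. Suzuki, Y. Tokunaga, N. Yamamoto, and S. Endo, *Trade-offs between quantum and classical resources in the linear combination of unitaries*, arXiv:2512.06260.

[2] A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012).

[3] S. Chakraborty, Quantum **8**, 1496 (2024).

[4] S. Wang, S. McArdle, and M. Berta, PRX Quantum **5**, 020324 (2024).

[5] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, *Quantum amplitude amplification and estimation*, arXiv:quant-ph/0005055.

[6] S. Ae, Y. Koizumi, K. Tsubouchi, and N. Yoshioka, *Theory of randomized block encoding*, arXiv:2612.00219.

[7] J. Bierman, P. Poudel, and Y. Liu, *Double-randomized quantum singular value transformations for early fault-tolerant quantum computers*, arXiv:2611.18881.

[8] F. Paganelli, M. Grossi, A. Giachero, T. E. O'Brien, and O. Kiss, *When is randomization advantageous in quantum simulation?*, arXiv:2604.07448.

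[9] X. Wang, Y. Zhang, S. Hazra, T. Li, C. Shao, and S. Chakraborty, *Randomized quantum singular value transformation*, arXiv:2510.06851.

[10] A. Zlokapa, R. R. Allen, and A. W. Harrow, *Optimal lower bounds for Hamiltonian simulation*, arXiv:2607.19852.

[11] T. Giurgica-Tiron, I. Kerenidis, F. Labib, A. Prakash, and W. Zeng, Quantum **6**, 745 (2022).

[12] J. Erle and B. Koczor, *Optimal and practical amplitude estimation at any depth*, arXiv:2608.24434.

[13] A. Ambainis, A. Gilyén, and M. Kokainis, *Tight bounds for hybrid quantum-classical query algorithms*, arXiv:2610.06803.

[14] A. W. Harrow, *Approximate orthogonality of permutation operators, with application to quantum information*, Lett. Math. Phys. **114**, 1 (2024).

[15] P. Ananth, A. Gulati, and Y.-T. Lin, *Cryptography in the common Haar state model: Feasibility results and separations*, arXiv:2407.07908.

[16] E. Goldin and M. Zhandry, *Translating between the common Haar random state model and the unitary model*, arXiv:2503.11634.

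[17] K. Wan, M. Berta, and E. T. Campbell, Phys. Rev. Lett. **129**, 030503 (2022).

[18] D. Grinko, J. Gacon, C. Zoufal, and S. Woerner, npj Quantum Inf. **7**, 52 (2021).

[19] S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A **92**, 062315 (2015).

[20] D. An, J.-P. Liu, and L. Lin, Phys. Rev. Lett. **131**, 150603 (2023).

[21] A. M. Childs, R. Kothari, and R. D. Somma, SIAM J. Comput. **46**, 1920 (2017).

[22] Z. Ji, Y.-K. Liu, and F. Song, *Pseudorandom quantum states*, CRYPTO 2018.

[23] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).
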